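\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\tor}{\mathfrak t}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Serre problem for Reinhardt fibers of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pseudoconvex Reinhardt domains in $\C^n$, hyperbolic or not, for which the Serre problem has a positive answer.
\end{abstract}

\maketitle

The Serre problem asks whether a holomorphic fiber bundle $\pi:E\to B$ with Stein base and Stein fiber has a Stein total space. Bases are always connected manifolds in this paper. As in \cite{PZ}, we write $D\in\mathfrak S$ if the answer is positive for all bundles with fiber $D$.

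We decide which pseudoconvex Reinhardt domains $D\subset\C^n$ belong to $\mathfrak S$, with no restriction on the dimension and no hyperbolicity assumption. For such a domain put
\begin{gather*}
\Omega=\log D=\{x\in\R^n:(e^{x_1},\dots,e^{x_n})\in D\},\qquad
J=\{j:D\cap\{z_j=0\}\ne\emptyset\},\\
L=\{v\in\R^n:\Omega+\R v=\Omega\},\qquad l=\dim L,
\end{gather*}
and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Our main result is the following.

\begin{theorem}\label{main}
Let $D\subset\C^n$ be a pseudoconvex Reinhardt domain. Then $D\notin\mathfrak S$ if and only if at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $l\ge2$, that is, $\log D$ contains an affine plane;
\item[(b)] there are $A\in GL_n(\Z)$ and $b\in\R^n$ such that $A(\log D)+b=\log D$, the matrix $A$ permutes the vectors $e_j$, $j\in J$, and $A$ has an eigenvalue of modulus different from $1$.
\end{itemize}
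More precisely, there is a non-Stein bundle with fiber $D$ over every Stein manifold of positive dimension in case {\rm(a)}, and over every Stein manifold $B$ with $H^1(B,\Z)\ne0$ in case {\rm(b)}. If $l\le1$, a bundle with fiber $D$ and Stein base is Stein provided that all eigenvalues of its monodromy on $H^1(D,\Z)$ have modulus $1$.
\end{theorem}

Condition (b) says that $D$ has an algebraic (monomial) automorphism whose matrix has spectral radius greater than $1$. The counterexamples of Skoda \cite{Sko} and Demailly \cite{Dem}, with fiber $\C^2$, are of type (a). The bounded one of C\oe ur\'e and Loeb \cite{CL} is of type (b).

Pflug and Zwonek \cite{PZ} settled the hyperbolic domains in $\C^2$ and asked about higher dimensions. Kosi\'nski \cite{Kos} treated the non-hyperbolic domains in $\C^2$. Oeljeklaus and Zaffran \cite{OZ} obtained the spectral characterization for bounded domains in $\C^2$ and $\C^3$. They also proved its positive half for bounded domains in $\C_*^n$, where the negative half follows from Zaffran's work on bundles over annuli \cite{Zaf}. They asked whether the characterization holds for all bounded pseudoconvex Reinhardt domains in $\C^n$. Bounded domains have $l=0$, so Theorem~\ref{main} contains an affirmative answer.

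Our positive results rest on the following criterion. For $N=1$ it is due to Stehl\'e \cite{Ste}, and the proof iterates his patching argument.

\begin{theorem}\label{crit}
Let $\pi:E\to B$ be a holomorphic fiber bundle with Stein base and with fiber a domain $D\subset\C^n$. Let $p_1,\dots,p_N:D\to[0,\infty)$ be continuous plurisubharmonic functions whose maximum is an exhaustion. Assume that every transition function $g:U\times D\to D$ of some atlas satisfies
\begin{equation}\label{tame}
\sup\{p_k(g(b,z))-p_k(z):\ b\in K,\ p_1(z),\dots,p_{k-1}(z)\le c\}<\infty
\end{equation}
for all $k\le N$, $c>0$ and compact $K\subset U$. Then $E$ is Stein.
\end{theorem}

\begin{proof}
We use two classical facts \cite{Nar,St}. A manifold with a continuous strictly plurisubharmonic exhaustion is Stein. If all sublevel sets $\{\psi<c\}$ of a continuous plurisubharmonic function on a manifold are Stein, then each is Runge in the larger ones, and so the manifold is Stein.

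Fix a smooth strictly plurisubharmonic exhaustion $\varphi$ of $B$. Call an open set $W\subset E$ \emph{$k$-small} if
\begin{itemize}
\item $\pi(W)\Subset B$;
\item there is a continuous plurisubharmonic $\theta\ge0$ on $W$ tending to $\infty$ at each point of $\partial W$;
\item in each chart $U\times D$, the functions $p_1,\dots,p_k$ are bounded on the part of $W$ lying over any compact subset of $U$.
\end{itemize}
We show by downward induction on $k$ that $k$-small sets are Stein. This suffices, because the sublevel sets of $\varphi\circ\pi$ are $0$-small.

An $N$-small set $W$ is relatively compact and is exhausted by $\theta$. Glue the functions $\|z\|^2$ of the charts by a partition of unity on $B$, and add a large multiple of $\varphi\circ\pi$. The result is strictly plurisubharmonic near $\overline W$. Adding it to $\theta$ shows that $W$ is Stein.

Now let $W$ be $(k-1)$-small. Choose finitely many open sets $U_i''\Subset U_i'\Subset U_i$, where the $U_i$ are bases of charts and the $U_i''$ cover $\overline{\pi(W)}$. Let $p^i$ be $p_k$ read in the $i$-th chart. By \eqref{tame}, $|p^i-p^j|\le C$ on $W\cap\pi^{-1}(U_i'\cap U_j')$. Take $\chi_i\in C_0^\infty(U_i')$ equal to $C+1$ on $U_i''$, and take $C'$ such that all $\chi_i+C'\varphi$ are plurisubharmonic. For $y\in W$ put
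$$\psi(y)=C'\varphi(\pi(y))+\max\{p^i(y)+\chi_i(\pi(y)):\ \pi(y)\in U_i'\}.$$
Near points lying over $\partial U_i'$ the $i$-th term is dominated by another one. Hence $\psi$ is continuous and plurisubharmonic. Each set $\{\psi<c\}$ is $k$-small, with $\max\{\theta,1/(c-\psi)\}$ in place of $\theta$, and is therefore Stein. So $W$ is Stein.
\end{proof}

The proof of Theorem~\ref{main} has three parts. In cases (a) and (b) we construct non-Stein bundles directly. The main work is the positive statement for $l\le1$. There $D$ need not be hyperbolic and $\Aut D$ need not be a Lie group. We describe $\Aut D$ by studying the vector fields that preserve the Kobayashi--Royden pseudometric, and then apply Theorem~\ref{crit}.

\medskip
We first collect notation and standard facts. Let $\triangle$ be the unit disc and let $I$ be the complement of $J$ in $\{1,\dots,n\}$. Put $\Pi=\{z\in\C^n:z_i\neq0\text{ for }i\in I\}$ and $D_*=D\cap\C_*^n$. Products, exponentials and logarithms of vectors are taken coordinatewise. The pairing $\ip{\cdot}{\cdot}$ is bilinear, and $z_K=(z_k)_{k\in K}$.

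A Reinhardt domain is pseudoconvex if and only if $\Omega$ is convex and, for $j\in J$, the domain is stable under multiplying $z_j$ by numbers of modulus at most $1$ (see \cite{JP}). Let $\N$ be the set of $\nu\in\R^n\setminus\{0\}$ with $h(\nu):=\sup_{x\in\Omega}\ip\nu x<\infty$. Then $\nu_J\ge0$ for $\nu\in\N$. The set $\N$ spans $L^\perp$, and so do the outer normals of the supporting hyperplanes of $\Omega$. For $\nu\in\N$ the function
$$u_\nu(z)=\sum_{\nu_k\ne0}\nu_k\log|z_k|-h(\nu)$$
is plurisubharmonic on $\Pi$ and continuous with values in $[-\infty,\infty)$. A point $z\in\Pi$ whose non-zero coordinates are indexed by $K$ lies in $D$ exactly when $\log|z_K|$ lies in the projection of $\Omega$ to $\R^K$. This projection is open and convex, so
\begin{equation}\label{descr}
D=\{z\in\Pi:u_\nu(z)<0\text{ for all }\nu\in\N\}.
\end{equation}
In particular $e^cD=D$ for $c\in L+iL$, and $D$ is the interior of the closure of $D_*$ in $\Pi$.

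An automorphism of $D$ is \emph{algebraic} if it has the form $\Phi(z)=e^cz^A$. Here $c\in\C^n$, $A\in GL_n(\Z)$, and the $k$-th coordinate of $z^A$ is the monomial given by the $k$-th row of $A$. Such a map preserves $D_*$ and permutes the hypersurfaces $D\cap\{z_j=0\}$. Hence $A$ permutes the $e_j$, $j\in J$, and $A\Omega+\Re c=\Omega$. Conversely, these two conditions make $\Phi$ an automorphism of $\Pi$ and of $D$. The eigenvalues of $A$ are those of its $I\times I$ block $A_I$ together with some roots of unity. The domain $D$ retracts onto $D\cap\{z_J=0\}$, so $H^1(D,\Z)=\Z^I$, and $\Phi$ acts on this group by $A_I^T$.

Finally, the pull-back of a bundle with Stein total space $E$ by a holomorphic map from a Stein manifold $Y$ is Stein, being a closed submanifold of $Y\times E$.

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(a)}]
We adapt the growth argument of \cite{Sko,Dem}, which goes back to Lelong. After renumbering the coordinates, there are $v^1,v^2\in L$ whose first two coordinates are $(1,0)$ and $(0,1)$, respectively. Then
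$$s_1^t(z)=z\exp(tz_2v^1),\qquad s_2^t(z)=z\exp(tz_1v^2)\qquad(t\in\C)$$
are one-parameter groups of automorphisms of $D$.

Choose four points of $\triangle$. Over their complement in $\C$ take the flat bundle whose monodromies along four generating loops around the points are $s_1^1,s_1^i,s_2^1,s_2^i$. Near a puncture $p$ with monodromy $s^t$, the maps $s^{-t\log(\zeta-p)/2\pi i}$ trivialize the bundle. It therefore extends to a bundle $E_0$ over $\C$ (compare \cite{Dem,Ros}). Let $Y$ be $\triangle$ with the four points removed. It suffices to show that $E_0|_Y$ is not Stein. Indeed, on a Stein manifold $B$ of positive dimension there are holomorphic maps $\iota:\triangle\to B$ and $f:B\to\C$ with $f\circ\iota=\mathrm{id}$, and then $f^*E_0$ is not Stein.

Suppose that $E_0|_Y$ has a continuous plurisubharmonic exhaustion. Lift it to a function $u$ on $\widetilde Y\times D$, where $\widetilde Y\cong\triangle$ is the universal covering. Fix a closed disc $\omega\subset\widetilde Y$. Then $U(z)=\max_{\zeta\in\omega}u(\zeta,z)$ is a continuous plurisubharmonic exhaustion of $D$. Fix $x^0\in\Omega$ and put
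\begin{gather*}
T(a,b)=\{z:\log|z|=x^0+av^1+bv^2\},\qquad K_r=\bigcup_{|a|,|b|\le r}T(a,b),\\
F(a,b)=\max_{T(a,b)}U,\qquad m(r)=\max_{K_r}U,\qquad G(\zeta,r)=\max_{K_r}u(\zeta,\cdot).
\end{gather*}
The function $F$ is convex on $\R^2$. Hence $m$ is convex and non-decreasing, and $m(r)\to\infty$.

For every compact $\omega'\subset\widetilde Y$ there is $C\ge1$ such that
\begin{equation}\label{lelong}
G(\zeta,r)\le m(Cr)\qquad\text{for $\zeta\in\omega'$ and all large $r$}.
\end{equation}
To see this, take an open disc $\omega''\Subset\widetilde Y$ containing $\omega\cup\omega'$. Let $\eta$ be harmonic on $\omega''\setminus\omega$, with boundary values $1$ on $\partial\omega$ and $0$ on $\partial\omega''$. Choose $C\geq1$ with $C\eta\ge1$ on $\omega'\setminus\omega$. Locally $\eta=\Re H$ with $H$ holomorphic. The function $G(\zeta,Cr\eta(\zeta))$ is the maximum of
$$u\bigl(\zeta,\ z\exp(CrH(\zeta)(av^1+bv^2))\bigr)$$
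over $z\in T(0,0)$ and $|a|,|b|\le1$, so it is subharmonic. By the maximum principle it does not exceed the larger of $m(Cr)$ and $\max_{\partial\omega''}G(\cdot,0)$. This proves \eqref{lelong}.

Apply \eqref{lelong} to eight translates of $\omega$ by deck transformations. We obtain $C$ such that, for large $r$,
$$U\le m(Cr)\quad\text{on } s_k^t(K_r),\qquad k=1,2,\quad t=\pm1,\pm i.$$
Let $z\in T(a,r)$ with $|a|\le|z_2|/2=e^{x_2^0+r}/2$. Choose $t\in\{1,i\}$ such that $\mu=\Re(tz_2)$ satisfies $|\mu|\ge|z_2|/2$. The function $\zeta\mapsto U(ze^{\zeta v^1})$ is subharmonic and bounded on the strip $|a+\Re\zeta|\le|\mu|$, which contains $0$. If $a+\Re\zeta=\pm\mu$, then $ze^{\zeta v^1}\in s_1^{\pm t}(T(0,r))$. Hence $U(z)\le m(Cr)$.

The same argument applies to $s_2$. So for some $\varepsilon>0$ and all large $r$ we have $F\le m(Cr)$ at the four points $(\pm\varepsilon e^r,r)$ and $(r,\pm\varepsilon e^r)$. Their convex hull contains $[-2Cr,2Cr]^2$ when $r$ is large. Thus $m(2Cr)\le m(Cr)$ for all large $r$, which contradicts $m(r)\to\infty$.
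\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(b)}]
We use analytic discs as in \cite{CL}; the bound obtained below is the one found in \cite{OZ,Zaf}. Let $\Phi(z)=e^bz^A$. Since $|\det A_I|=1$, the spectral radius of $A_I$ exceeds $1$.

Take a homomorphism $\chi:\pi_1(B)\to\Z$ and a loop on which $\chi$ is positive. A real-analytic representative of the loop extends to a holomorphic map into $B$ of an annulus $\{|\Im\zeta|<2\delta\}/\Z$. Consider the flat bundle over $B$ with monodromy $\Phi^{q\chi(\cdot)}$, where $q$ is large, and pull it back to the annulus. After renaming a power of $\Phi$ as $\Phi$, it is enough to prove the following. If the quotient $E$ of $\{|\Im\zeta|<2\delta\}\times D$ by $(\zeta,z)\mapsto(\zeta+1,\Phi(z))$ is Stein, then the spectral radius of $A_I$ is at most $e^{\pi/2\delta}$.

Choose a continuous path $\gamma:\R\to\Omega$ with $\gamma(t+1)=A\gamma(t)+b$. Choose $\varepsilon>0$ such that $\gamma(t)+\xi\in\Omega$ for $t\in[0,1]$ and $\|\xi\|\le\varepsilon$. Let $\mathcal K\subset E$ be the image of the compact set
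$$\{(\zeta,z):\ 0\le\Re\zeta\le1,\ |\Im\zeta|\le\delta,\ \|\log|z|-\gamma(\Re\zeta)\|\le\varepsilon\}.$$
For a positive integer $k$, let $H_k$ be the harmonic map on the rectangle $|\Re\zeta|\le k$, $|\Im\zeta|\le\delta$ with boundary values $\gamma(\Re\zeta)$. For $\|\xi\|\le\varepsilon$ put
$$H_{k,\xi}(\zeta)=H_k(\zeta)+\cos\frac{\pi\Im\zeta}{2\delta}\cdot\frac{\sinh(\pi(\Re\zeta+k)/2\delta)}{\sinh(\pi k/\delta)}\,A^k\xi .$$
The scalar factor is harmonic. It vanishes on three sides and lies in $[0,1]$ on the side $\Re\zeta=k$. So the boundary values of $H_{k,\xi}$ lie in $\Omega$, and by convexity so do all its values. Moreover, if $\zeta$ is a boundary point and $\log|z|=H_{k,\xi}(\zeta)$, then $(\zeta,z)$ represents a point of $\mathcal K$.

Write $H_{k,\xi}=\Re F$ in the interior, with $F$ holomorphic. The disc $\zeta\mapsto[\zeta,e^{F(\zeta)}]$ in $E$ has all its boundary cluster points in $\mathcal K$. If $E$ is Stein, the maximum principle shows that the points $e^{F(0)}$ lie in a compact subset of $D$ independent of $k$ and $\xi$. Hence the $I$-coordinates of $H_{k,\xi}(0)-H_{k,0}(0)$ are uniformly bounded. They equal $A_I^k\xi_I/(2\cosh(\pi k/2\delta))$, and the bound on the spectral radius follows.
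\end{proof}

It remains to prove the positive statement. Domains with a factor $\C$ are treated at the very end. Until then we assume that
\begin{equation}\label{standing}
L=\R v\ \text{ (possibly $v=0$)},\qquad e_j\notin L\ \text{ for }j\in J.
\end{equation}
For $a\in\C^n$ put $\partial_a=\sum a_kz_k\,\partial/\partial z_k$. Then
\begin{equation}\label{bracket}
[z^\alpha\partial_a,z^\beta\partial_b]=z^{\alpha+\beta}\bigl(\ip\beta a\partial_b-\ip\alpha b\partial_a\bigr).
\end{equation}
Flows and trajectories of holomorphic vector fields are taken in real time.

Let $\kappa$ be the Kobayashi--Royden pseudometric of $D$. It is upper semicontinuous on $D\times\C^n$ and invariant under $\Aut D$. For a holomorphic vector field $X$ on $D$, let $\widetilde X$ be the field on $D\times\C^n$ that generates the differentials of the local flow of $X$. Put
$$\g=\{X:\ \widetilde X\kappa=0\text{ in the sense of distributions}\}.$$
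Equivalently, $X\in\g$ if its local flow preserves $\kappa$ almost everywhere. The set $\g$ is a real Lie algebra. It is closed under locally uniform convergence and invariant under $\Aut D$.

The algebra $\g$ contains $(\partial_tg_t)\circ g_t^{-1}$ for every smooth family of automorphisms $g_t$. In particular it contains $\tor=\{\partial_{ia}:a\in\R^n\}$, the Lie algebra of the rotations. It also contains $\n=\mathcal O(D)\partial_v$. Indeed, the local flow of an element of $\n$ consists of maps $z\mapsto ze^{F(z)v}$. These preserve $\kappa$, because a disc $f$ in $D$ may be replaced by $f(\zeta)e^{(c+c'\zeta)v}$.

\begin{lemma}\label{traj}
Let $\gamma$ be a trajectory in $D$ of a field $X\in\g$.
\begin{itemize}
\item[(i)] For $\nu\in\N$ there is $C$ such that $|(u_\nu\circ\gamma)'|\le C|u_\nu\circ\gamma|$ whenever $u_\nu\circ\gamma>-1$. Consequently, if $X$ extends holomorphically to $\Pi$, a trajectory in $\Pi$ that meets $D$ stays in $D$.
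\item[(ii)] Let $\gamma$ lie in $D_*$, and let $\alpha\in\Z^n\cap L^\perp$. Assume either that $\alpha_J=0$, or that $\alpha_J=e_j$ and $u_\nu\circ\gamma$ is bounded for some $\nu\in\N$ with $\nu_j>0$. Then $w=\gamma^\alpha$ satisfies $|w'/w|\le C(1+\|\log|\gamma|\|)$ for some $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be continuous with $\lambda\le\kappa$ on an open subset $O$ of $D\times\C^n$. Fix $t_0$, and let $(\gamma(t),\gamma'(t))\in O$. If $\phi$ is the flow map from time $t_0$ to time $t$, then $\lambda\circ d\phi\le\kappa$ almost everywhere near $(\gamma(t_0),\gamma'(t_0))$. By semicontinuity,
$$\lambda(\gamma(t),\gamma'(t))\le\kappa(\gamma(t_0);\gamma'(t_0)).$$
So it suffices to prove the corresponding estimates for the derivative at $0$ of a holomorphic disc $f:\triangle\to D$, with constants independent of $f$.

Suppose that $u_\nu(f(0))>-c$, that $\nu_j>0$, and that $f_j(\zeta_0)=0$. The maximum principle gives
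$$u_\nu(f(\zeta))\le\nu_j\log\Bigl|\frac{\zeta-\zeta_0}{1-\bar\zeta_0\zeta}\Bigr|,$$
so $|\zeta_0|>e^{-c/\nu_j}$. Thus there is $r=r(\nu,c)>0$ such that no $f_j$ with $\nu_j\ne0$ vanishes on $r\triangle$. On that disc $u_\nu\circ f$ is harmonic and negative, and Harnack's inequality gives the estimate in (i). It shows that $u_\nu\circ\gamma$ cannot tend to $0$ in finite time. By \eqref{descr}, a trajectory in $\Pi$ therefore has no first exit point from $D$.

In (ii), the function $\log|f^\alpha|$ is harmonic on $r\triangle$ for a fixed $r$, by what was just proved. As $\N$ spans $L^\perp$, we can write $\log|z^\alpha|=c_0+\sum c_ku_{\nu^k}(z)$ with finitely many $\nu^k\in\N$. The functions $u_{\nu^k}\circ f$ are negative and subharmonic. Hence the mean of $\bigl|\log|f^\alpha|\bigr|$ over the circle $|\zeta|=r/2$ is at most
$$|c_0|+\sum|c_k|\,|u_{\nu^k}(f(0))|\le C(1+\|\log|f(0)|\|).$$
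The gradient estimate for harmonic functions finishes the proof.
\end{proof}

Call $\alpha\in\Z^n\setminus\{0\}$ a \emph{root} if $\g$ contains a field $z^\alpha\partial_a+z^{-\alpha}\partial_b$ that is not in $\n$. The next two results extend to our setting the analysis of bounded and hyperbolic Reinhardt domains by Sunada \cite{Sun}, Shimizu \cite{Shi} and Kruzhilin \cite{Kru}. The use of Laurent terms and of the conjugacy of tori comes from those works.

\begin{lemma}\label{roots}
Assume \eqref{standing}. Then $\n=\g\cap i\g$, so $\n$ is a closed ideal of $\g$ invariant under $\Aut D$. All roots are orthogonal to $v$. After an algebraic change of coordinates in $\Pi$ there is a partition $J=P'\cup P''\cup Q$ with the following properties, where $P=P'\cup P''$.

The roots are $\pm e_j$ for $j\in P$, and $\pm(e_k-e_j)$ for certain pairs $j\ne k$ lying in the same part of the partition. To them correspond complete fields in $\g$,
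$$X_j=\frac{\partial}{\partial z_j}+z_j\partial_{a^j}\quad(a^j\in\R^n),\qquad
X_{jk}=z_k\frac\partial{\partial z_j}+c_{jk}z_j\frac\partial{\partial z_k}\quad(c_{jk}\neq0).$$
These fields and their images under rotations, together with $\tor$ and $\n$, span $\g$ over $\R$. If $j\in P'$, then $a^j_j=-1$ and $|z_j|<1$ on $D$. If $j\in P''$, then $a^j_P=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Laurent terms.} Expand $X\in\g$ as $\sum z^\alpha\partial_{a(\alpha)}$. Each term is holomorphic on $\Pi$. So for a non-zero term either $\alpha_J\ge0$, or $\alpha_J$ has exactly one negative coordinate $\alpha_j=-1$ and $a(\alpha)\in\C e_j$. By \eqref{standing}, a term lies in $\n$ if and only if $a(\alpha)\in\C v$.

Integrate the rotations of $X$ against real trigonometric polynomials. This shows that $\g$ contains $\partial_{a(0)}$ and, for $\alpha\ne0$ and $\lambda\in\C$, the fields
\begin{equation}\label{mode}
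X^\lambda=\lambda z^\alpha\partial_a+\bar\lambda z^{-\alpha}\partial_b,\qquad a=a(\alpha),\quad b=a(-\alpha).
\end{equation}
By Lemma~\ref{traj}(i), their local flows in $\Pi$ preserve $D$ and its closure. Let $\nu$ be an outer normal at $x\in\partial\Omega$. Then $u_\nu\le0$ on that closure, with equality on the torus $\log|z|=x$. The derivatives of $u_\nu$ along our fields therefore vanish on this torus. This gives $\ip\nu{\Re a(0)}=0$ and
\begin{equation}\label{tangent}
e^{2\ip\alpha x}\ip\nu a+\overline{\ip\nu b}=0 .
\end{equation}

The outer normals span $L^\perp$. So $\Re a(0)\in L$, that is, $\partial_{a(0)}\in\tor+\n$. Also, each of $a,b$ determines the other modulo $\C v$, and $a\in\C v$ if and only if $b\in\C v$. If $X\in\g\cap i\g$, then every complex multiple of every term of $X$ lies in $\g$. By the above, each term then lies in $\n$. Thus $\g\cap i\g=\n$.

Let $\alpha$ be a root, so that $a,b\notin\C v$. Applying \eqref{tangent} at $x$ and at $x+v$, with $\ip\nu a\ne0$, gives $\ip\alpha v=0$. Both terms of \eqref{mode} are holomorphic on $\Pi$, so $\alpha_J$ is $0$, $\pm e_j$ or $e_k-e_j$. The complex Lie algebra $\g+i\g$ contains both terms. In particular, it contains $z^\alpha\partial_{e_j}$ whenever $\alpha$ is a root with $\alpha_j=-1$, $j\in J$. Conversely,
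\begin{equation}\label{nonroot}
\text{if $z^\beta\partial_c\in\g+i\g$, where $\beta\ne0$ is not a root, then $c\in\C v$.}
\end{equation}

\emph{Step 2: no root has $\alpha_J=0$.} Suppose that one does, and put $p=\ip\alpha a$, $q=\ip\alpha b$. By \eqref{bracket}, $[X^1,X^i]=2i\partial_{pb+qa}\in\g$, so $\Im(pb+qa)\in L$. Pairing with $\alpha$ shows that $pq$ is real. After multiplying $(a,b)$ by a suitable $(\lambda,\bar\lambda)$ we may assume that $p$ and $q$ are real. Along a trajectory $\gamma$ of $X^1$ the function $w=\gamma^\alpha$ satisfies
$$w'=pw^2+q,\qquad(\log\gamma)'=wa+b/w .$$

If $p=q=0$, then $w$ is constant and $\log|\gamma|$ is affine in $t\in\R$, with values in $\Omega$. So $\Re(wa+b/w)\in L$ for all $w$ in an annulus. This forces $a,b\in\C v$, a contradiction.

Otherwise start at a point of $D_*$ where $w>0$ and $pw^2+q\ne0$. In one of the two time directions $w$ tends to $0$ or $\infty$ at a finite time $t_*$, and $w$ or $1/w$ is comparable to $|t-t_*|$. Until then $\gamma$ stays in $\C_*^n$, hence in $D_*$, and $\log|\gamma|=O(|\log|t-t_*||)$. But $|w'/w|$ is comparable to $1/|t-t_*|$. This contradicts Lemma~\ref{traj}(ii).

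\emph{Step 3: choice of coordinates.} A root is determined by its $J$-part. Indeed, let $\alpha\ne\beta$ be roots with $\alpha_J=\beta_J$. Changing both signs if necessary, assume that $\alpha_j=\beta_j=1$ for some $j\in J$. Take $z^\alpha\partial_a\in\g+i\g$ with $a\notin\C v$. Then
$$[z^\alpha\partial_a,z^{-\beta}\partial_{e_j}]=-z^{\alpha-\beta}\bigl(\partial_a+\ip\beta a\partial_{e_j}\bigr).$$
By Step 2 and \eqref{nonroot}, $a+\ip\beta ae_j\in\C v$. Pairing with $\beta$ gives $\ip\beta a=0$. Hence $a\in\C v$, a contradiction.

Next, let $\alpha,\beta$ be roots with $\alpha_J=e_k-e_j$, $\beta_k=-1$ and $\beta_j=0$. Then $\alpha+\beta$ is a root, because
$$[z^\alpha\partial_{e_j},z^\beta\partial_{e_k}]=-z^{\alpha+\beta}\partial_{e_j}.$$
Write $j\sim k$ if $j=k$ or if some root has $J$-part $e_k-e_j$. The rule just proved shows that this is an equivalence relation on $J$. It also shows that the set $P$ of those $j$ for which some root $\alpha^j$ has $J$-part $e_j$ is a union of classes. Put $Q=J\setminus P$. In each class contained in $Q$ choose an index $j_0$ and put $\alpha^{j_0}=e_{j_0}$. For the other $k$ in that class, let $\alpha^k$ be $e_{j_0}$ plus the root with $J$-part $e_k-e_{j_0}$.

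By the same rule and uniqueness, the roots are $\pm\alpha^j$ for $j\in P$, and $\alpha^k-\alpha^j$ for $j\sim k$, $j\ne k$. Take $z^{\alpha^j}$ as the new $j$-th coordinate, $j\in J$. The roots then become $\pm e_j$ and $e_k-e_j$.

Normalizing $\lambda$ in \eqref{mode}, we obtain fields $X_j$ and $X_{jk}$ of the stated form, at first with $a^j\in\C^n\setminus\C v$. By \eqref{tangent}, $\Im a^j\in L$. So we can make $a^j$ real by subtracting an element of $\n$. The assertion about spanning follows from Step 1. The fields $X_{jk}$ are linear, hence complete by Lemma~\ref{traj}(i).

\emph{Step 4: the fields $X_j$.} Rescaling $z_j$ and $X_j$ by positive constants, assume that $a^j_j\in\{1,0,-1\}$. Write $z=(z_j,z')$ and $a^j=(a^j_j,a')$.

Suppose that $a_j^j=1$. The curves $\gamma(t)=(\tan t,\ y(\cos t)^{-a'})$, $|t|<\pi/2$, are trajectories. Let $\Omega'$ be the projection of $\Omega$ along $e_j$; it is the logarithmic image of $D\cap\{z_j=0\}$. By Lemma~\ref{traj}(i),
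$$\Omega=\{(s,x'):\ x'-\tfrac12\log(1+e^{2s})\,a'\in\Omega'\}.$$
It follows that $\Omega'+\R_+a'\subset\Omega'$. Since $e_j\notin L$, we have $\Omega'+\R a'\ne\Omega'$. So there is a linear form $\nu'$, bounded above on $\Omega'$, with $\mu:=-\ip{\nu'}{a'}>0$. The inequality $s\le\frac12\log(1+e^{2s})$ shows that $\nu=(\mu,\nu')\in\N$. Take $\log|y|\in\Omega'$. Then $u_\nu(\gamma(t))=\mu\log\sin t+\mathrm{const}$ is bounded on $(\pi/4,\pi/2)$. On this interval Lemma~\ref{traj}(ii) gives
$$1/(\sin t\cos t)\le C(1+|\log\cos t|),$$
which is false. So this case does not occur.

Let $P'$ be the set of $j$ with $a_j^j=-1$. Suppose that $j\in P'$ and that $|z_j|\geq1$ somewhere on $D$. Then $D_*$ contains a point $(r,y)$ with $r>1$, and also the point $(1,y)$. The trajectory through the latter is $(1,ye^{ta'})$, so $(0,a')\in L$. Along the backward trajectory through $(r,y)$, the coordinate $z_j$ increases to $\infty$ while $\log|z'|$ moves parallel to $a'$. This gives $e_j\in L$, a contradiction. So $|z_j|<1$ on $D$.

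Let $P''$ be the set of $j$ with $a^j_j=0$. The flow of $X_j$ is given by
\begin{equation}\label{flows}
\begin{aligned}
&\Bigl(\frac{z_j\cosh t+\sinh t}{z_j\sinh t+\cosh t},\ z'(z_j\sinh t+\cosh t)^{a'}\Bigr)&&\text{for }j\in P',\\
&\bigl(z_j+t,\ z'\exp((tz_j+t^2/2)a')\bigr)&&\text{for }j\in P''.
\end{aligned}
\end{equation}
It is defined for all $t$ on $\Pi\cap\{|z_j|<1\}$ and on $\Pi$, respectively. By Lemma~\ref{traj}(i), $X_j$ is complete on $D$.

Let $j\in P''$ and $k\in P\setminus\{j\}$. As $e_j+e_k$ is not a root, \eqref{bracket} and \eqref{nonroot} give $a^j_ka^k-a^k_ja^j\in L$. Since $v_j=0=a^j_j$, the $j$-th coordinate yields $a^j_ka^k_j=0$. If $a^j_k\neq0$, then $a^k_j=0$ and so $a^k\in L$, which is false. Hence $a^j_P=0$.

Finally, the coordinates indexed by $P'$ are bounded on $D$, and those indexed by $P''$ are not. So no field $X_{jk}$ joins $P'$ to $P''$: its flow would add a non-zero multiple of an unbounded coordinate to a multiple of a bounded one, and the sum would have to be bounded.
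\end{proof}

Let $\mathcal G\subset\Aut D$ be the group generated by the rotations and the flows of the fields $X_j$ and $X_{jk}$.

\begin{theorem}\label{aut}
Assume \eqref{standing}. Every automorphism of $D$ has the form $\psi\circ\sigma\circ\Phi$, where $\psi\in\mathcal G$, $\Phi$ is algebraic, and
$$\sigma(z)=ze^{f(z)v},\qquad f\in\mathcal O(D),\quad\partial_vf=0 .$$
If $g_b$ is a holomorphic family of automorphisms, parametrized by a ball $U$ centered at $0$, then $g_b=\sigma_b\circ g_0$. Here $\sigma_b(z)=ze^{f(b,z)v}$, with $f\in\mathcal O(U\times D)$ and $\partial_vf=0$.
\end{theorem}

\begin{proof}
First, $\partial_vf=0$ holds automatically if $z\mapsto ze^{f(z)v}$ is injective. Fix $z\in D_*$ and put $\phi(\zeta)=\zeta+f(ze^{\zeta v})$. If $\phi(\zeta)=\phi(\zeta')$, then $ze^{\zeta v}=ze^{\zeta'v}$, whence $\zeta=\zeta'$. So the entire function $\phi$ is affine. As $\phi(\zeta)-\zeta$ is bounded on $i\R$, it is constant.

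By Lemma~\ref{roots}, the Lie algebra $\mathfrak h=\g/\n$ has finite dimension, and $\Aut D$ acts on it. The image of $\mathcal G$ is the connected Lie group $H$ of inner automorphisms of $\mathfrak h$, with Lie algebra $\ad\mathfrak h$. Let $\bar\tor$ be the image of $\tor$ in $\mathfrak h$. The decomposition into roots shows that $[\bar\tor,X]\subset\bar\tor$ implies $X\in\bar\tor$. Hence $\bar\tor$ contains the center of $\mathfrak h$, and $\ad\bar\tor$ is maximal abelian in $\ad\mathfrak h$. The rotations therefore map onto a maximal compact torus of $H$.

An automorphism of $D$ induces an automorphism of the Lie group $H$. Maximal compact tori of a connected Lie group are conjugate, by the conjugacy of maximal compact subgroups and of their maximal tori (see \cite{Hoc}). So any automorphism of $D$ can be written as $\psi\circ F$, where $\psi\in\mathcal G$ and $F$ preserves $\tor+\n$.

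For $m\in L^\perp$ put $\eta_m=\sum m_k\,dz_k/z_k$. This form vanishes on $\n$ and takes an imaginary constant value on each element of $\tor$. The same is then true of $F^*\eta_m$. Hence $F^*\eta_m=\eta_{m'}$ for some $m'\in L^\perp$. By \eqref{standing}, each hypersurface $D\cap\{z_j=0\}$, $j\in J$, is a pole of some $\eta_m$. Applying this to $F$ and $F^{-1}$, we see that $F$ preserves $D_*$ and permutes these hypersurfaces.

Let $A\in GL_n(\Z)$ describe the action of $F$ on $H_1(D_*,\Z)=\Z^n$. It permutes the $e_j$, $j\in J$, which are represented by small loops around the hypersurfaces. The coordinates of $F(z)/z^A$ are holomorphic and zero-free on $D$, and their winding numbers vanish. So $F(z)=z^Ae^{G(z)}$ with $G:D\to\C^n$ holomorphic. Now
$$\eta_{m'}=\eta_{A^Tm}+d\ip mG .$$
Comparing periods, we find that $m'=A^Tm$ and that $\ip mG$ is constant. Thus $AL=L$, and $G=c+f_0v$ with $c\in\C^n$ and $f_0\in\mathcal O(D)$. Since $F(D_*)=D_*$ and $\Omega+L=\Omega$, we obtain $A\Omega+\Re c=\Omega$. So $\Phi(z)=e^cz^A$ is an automorphism of $D$, and $\sigma=F\circ\Phi^{-1}$ has the required form.

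For the last statement, let $\tau$ be a complex parameter. Differentiating in its real and imaginary directions shows that $(\partial_\tau g_{\tau b})\circ g_{\tau b}^{-1}\in\g\cap i\g=\n$. So this field equals $f_1(\tau,b,\cdot)\partial_v$ with $f_1$ holomorphic in all variables. Integration gives
$$g_b(z)=g_0(z)\exp\Bigl(v\int_0^1f_1(\tau,b,g_{\tau b}(z))\,d\tau\Bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $l\le1$]
Assume \eqref{standing}, and use the coordinates of Lemma~\ref{roots}. The maps $\psi$ and $\sigma$ of Theorem~\ref{aut} are homotopic to the identity. So every automorphism of $D$ acts on $H^1(D,\Z)$ as an algebraic one does. If (b) fails, the monodromy of every bundle therefore has only eigenvalues of modulus $1$. It remains to prove the last assertion of the theorem. Let $E\to B$ be a bundle as in that assertion, with monodromy group $\Gamma\subset GL(\Z^I)$.

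\emph{Step 1: triangular monodromy.} A similar reduction is used in \cite{OZ}. Steinness is unaffected by finite unramified coverings. So we may pass to a finite covering of $B$ and assume that all elements of $\Gamma$ are congruent to the identity modulo $3$. If $\lambda$ is an eigenvalue of such an element, then $(\lambda-1)/3$ is an algebraic integer whose conjugates all have modulus at most $2/3$. Hence $\lambda=1$.

The group $\Gamma$ preserves the primitive sublattice $\Lambda=\Z^I\cap v^\perp$. By Kolchin's theorem, a group of unipotent rational matrices is simultaneously triangularizable over $\mathbb Q$. Apply this to $\Lambda$ and to $\Z^I/\Lambda$, and make the corresponding monomial change of the variables $z_I$. We obtain an ordering of $I$ and a partition $I=I_0\cup I_1$, with $I_0$ coming first, such that:
\begin{itemize}
\item $\Lambda=\Z^{I_0}$, so that $v_{I_0}=0$ and the numbers $v_i$, $i\in I_1$, are linearly independent over $\mathbb Q$;
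\item an algebraic automorphism with $A_I^T\in\Gamma$ multiplies each $z_i$, $i\in I$, by a constant times a monomial in the preceding variables of $z_I$.
\end{itemize}
Take an atlas over balls. Composing each chart with a fixed automorphism of $D$, we may assume that all transition functions act on $H^1(D,\Z)$ by elements of $\Gamma$.

Condition \eqref{tame} is local in $b$ and is preserved under composition. By Theorem~\ref{aut}, it need only be checked for the generators of $\mathcal G$, for algebraic automorphisms with $A_I^T\in\Gamma$, and for the families $\sigma_b$.

\emph{Step 2: the functions $p_k$.} Let $M$ and $M'$ be the images of $D$ under $z\mapsto z_P$ and $z\mapsto z_{P'}$. By \eqref{flows} and the equality $a^j_P=0$ for $j\in P''$, we have $M=M'\times\C^{P''}$. The domain $M'$ is a bounded pseudoconvex Reinhardt domain containing $0$. By \cite{Pfl}, its Carath\'eodory balls are relatively compact. So the Carath\'eodory distance $c_{M'}(0,\cdot)$ is a continuous plurisubharmonic exhaustion of $M'$.

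Let $L'=(\Z^n\cap v^\perp)^\perp$, the smallest rational subspace containing $v$. Consider the rational polyhedral cone
$$\mathcal C=\{m\in\R^n:\ m\perp L',\ m_J\ge0\}.$$
For a positive integer $d$ put
$$\Sigma=\Bigl\{m\in\Z^n\cap\mathcal C:\ m_P=0,\ m_{I_0}=0,\ \sum_{j\in Q}m_j\le d\Bigr\}.$$
This set is finite, since $m_Q$ determines $m_{I_1}$. We have $v_P=0$ and $v_{I_0}=0$. So we can fix $d$ so large that $\mathcal C$ is generated by $\Sigma$, the $e_j$ with $j\in P$, and the $\pm e_i$ with $i\in I_0$.

Let $\mathfrak a\subset\R^n$ be the orthogonal complement of the set of roots. For $z\in D$ put
$$\rho(z)=\sup\{r:\ ze^a\in D\text{ for all }a\in\mathfrak a,\ \|a\|\le r\}\in(0,\infty].$$
This function is lower semicontinuous because $D$ is open. Let $\|\nu\|_{\mathfrak a}$ be the norm of $\ip\nu\cdot$ on $\mathfrak a$. By \eqref{descr},
$$\frac1{\rho(z)}=\sup_{\nu\in\N}\frac{\|\nu\|_{\mathfrak a}}{-u_\nu(z)}.$$
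Hence $\log^+(1/\rho)$ is continuous and plurisubharmonic.

As $p_1,\dots,p_N$ we take the following functions, in this order, omitting those whose index set is empty:
\begin{itemize}
\item[(I)] $c_{M'}(0,z_{P'})$;
\item[(II)] $\log^+\|z_{P''}\|$;
\item[(III)] the functions $|\log|z_i||$, $i\in I_0$, in the order of $I$;
\item[(IV)] $\log^+\max_{m\in\Sigma}|z^m|$;
\item[(V)] $\log^+(1/\rho(z))$;
\item[(VI)] the functions $|\log|z_i||$, $i\in I_1$, in the order of $I$;
\item[(VII)] $\log^+\|z_Q\|$.
\end{itemize}
Let $W_c\subset D$ be the open set on which the functions (I)--(V) are less than $c$. On $W_c$ the point $z_P$ stays in a compact subset of $M$. We claim that
\begin{equation}\label{away}
\sup_{W_c}u_\nu<0\qquad\text{for every }\nu\in\N.
\end{equation}
If $\|\nu\|_{\mathfrak a}>0$, then $u_\nu\le-e^{-c}\|\nu\|_{\mathfrak a}$ on $W_c$. Suppose that $\nu\perp\mathfrak a$. The space $\mathfrak a$ contains $\R^I$ and $\sum_{j\in Q}e_j$, and $\nu_Q\ge0$. So $\nu_I=0$ and $\nu_Q=0$. Then $u_\nu$ is a negative upper semicontinuous function of $z_P\in M$, and \eqref{away} follows again.

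A set on which all the $p_k$ are bounded is relatively compact in $\Pi$. By \eqref{away} and \eqref{descr}, its closure in $\Pi$ lies in $D$. Thus $\max p_k$ is an exhaustion.

\emph{Step 3: the group $\mathcal G$ and the algebraic automorphisms.} Rotations act on $z_{P'}$ by automorphisms of $M'$ and preserve (II)--(VII). The flows of $X_j$ and $X_{jk}$ also act on $z_{P'}$ by automorphisms of $M'$. So \eqref{tame} for (I) follows from the triangle inequality. These flows commute with the maps $z\mapsto ze^a$, $a\in\mathfrak a$, and hence preserve $\rho$.

By \eqref{flows}, the flow of $X_j$ multiplies each coordinate other than $z_j$ by a zero-free holomorphic function of $z_j$. If $j\in P''$, it translates $z_j$ and fixes the rest of $z_P$. This gives \eqref{tame} for the remaining functions.

The flow of $X_{jk}$ is linear in $(z_j,z_k)$ and fixes the other coordinates. The indices $j,k$ lie in the same part of the partition, and $v_j=v_k$. So the flow preserves the linear span of the monomials $z^m$, $m\in\Sigma$, and \eqref{tame} holds for it too.

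Let $\Phi(z)=e^cz^A$ be an algebraic automorphism with $A_I^T\in\Gamma$. Then $AL=L$. As $\Phi$ preserves $\g$ and $\n$, the matrix $A^T$ permutes the roots. This has the following consequences.
\begin{itemize}
\item Up to constant factors, $\Phi$ permutes the coordinates of $z_P$. Boundedness distinguishes $P'$ from $P''$, so both sets are preserved. This settles (I) and (II).
\item For $j\in Q$, the $j$-th coordinate of $\Phi$ is some $z_k$, $k\in Q$, times a constant and a monomial in $z_I$. Hence $A^T\Sigma\subset\Sigma+\Z^{I_0}$. This settles (IV) and (VII).
\item We have $A\mathfrak a=\mathfrak a$ and $\Phi(ze^a)=\Phi(z)e^{Aa}$. Hence $\rho\circ\Phi\ge\rho/\|A^{-1}\|$, which settles (V).
\end{itemize}
For (III) and (VI) we use the triangular form from Step 1.

\emph{Step 4: the families $\sigma_b(z)=ze^{f(b,z)v}$.} These maps leave (I)--(V) unchanged. To obtain \eqref{tame} for (VI) and (VII), it suffices to show that $f$ is bounded on $K\times W_c$ for compact $K\subset U$.

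Since $\partial_vf=0$, the Laurent series of $f$ in $z$ contains only monomials $z^m$ with $m\in\mathcal C$. They are invariant under $z\mapsto e^\tau z$, $\tau\in L'$. So $f$ extends to a holomorphic function with the same invariance on $U\times D_1$, where $D_1=\bigcup_{\tau\in L'}e^\tau D$. The domain $D_1\subset\Pi$ is a pseudoconvex Reinhardt domain with logarithmic image $\Omega+L'$. By \eqref{descr},
$$D_1=\{z\in\Pi:\ u_\nu(z)<0\text{ for all }\nu\in\N,\ \nu\perp L'\}.$$

Let $z\in W_c\cap D_*$ and $x=\log|z|$. By (I)--(IV), $\ip mx\le c'$ for each of the finitely many generators $m$ of $\mathcal C$ chosen in Step 2, with $c'$ independent of $z$. These inequalities define a polyhedron. It is the sum of a compact set and its recession cone. That cone is the polar of $\mathcal C$, namely $L'-\sum_{j\in J}\R_+e_j$. Hence there is $\tau=\tau(z)\in L'$ such that $\hat z=e^{-\tau}z$ lies in a fixed compact subset of $\Pi$.

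For $\nu\in\N$ with $\nu\perp L'$ we have $u_\nu(\hat z)=u_\nu(z)$. By \eqref{away}, all limit points of the points $\hat z$ therefore lie in $D_1$. So the points $\hat z$ stay in a compact subset of $D_1$. Since $f(b,z)=f(b,\hat z)$, the function $f$ is bounded on $K\times(W_c\cap D_*)$. By continuity it is bounded on $K\times W_c$.

Theorem~\ref{crit} now shows that $E$ is Stein.

\emph{Step 5: domains with a factor $\C$.} Suppose finally that $l\le1$ and that \eqref{standing} fails, say $1\in J$ and $L=\R e_1$. Then $D=\C\times D'$, and $\log D'$ contains no line. So $D'$ satisfies \eqref{standing} or is a point.

An entire curve in $D'$ that meets $D'_*$ is constant. Indeed, the functions $u_\nu$ of $D'$ are constant along it by Liouville's theorem, and the vectors $\nu$ span $\R^{n-1}$. Hence the $D'$-component of an automorphism of $D$ is independent of $z_1$. Every automorphism thus has the form
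$$(z_1,z')\mapsto(a(z')z_1+b(z'),\,g'(z')),\qquad g'\in\Aut D'.$$
Consequently, a bundle $E$ with fiber $D$ is an affine line bundle over a bundle $E'$ with fiber $D'$ and with the same monodromy on $H^1(D,\Z)=H^1(D',\Z)$. If all eigenvalues of this monodromy have modulus $1$, then $E'$ is Stein by Steps 1--4. Theorem~\ref{crit}, applied to $E\to E'$ with the single function $\log^+|z_1|$, then shows that $E$ is Stein. If (b) fails for $D$, it fails for $D'$, so the condition on the monodromy holds for every bundle. This completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{main} shows that one base suffices as a test: $D\in\mathfrak S$ if and only if all bundles over $\C_*$ with fiber $D$ are Stein. Likewise, all bundles over $\triangle$ with fiber $D$ are Stein if and only if $l\le1$. If $D$ meets at least $n-1$ coordinate hyperplanes, then (b) cannot occur, and $D\in\mathfrak S$ exactly when $\log D$ contains no plane.

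We have classified the fibers, but not the individual bundles whose fiber lies outside $\mathfrak S$. For flat bundles over annuli with fiber in $\C_*^n$ and monomial monodromy, Steinness depends on the modulus of the annulus \cite{Zaf}. Is there a criterion of this kind for an arbitrary Stein base and an arbitrary Reinhardt fiber with $l\le1$?
\end{remark}

\end{document}
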